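\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\s}{\mathsf{S}}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{The non-tautological classes detected by genus one components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Zelm showed that the bielliptic class on $\M_{12}$ is non-tautological by restricting it to a boundary stratum with two components of genus one. We determine the reach of this test, for all cohomology classes on $\Mb_{g,n}$ and all strata whose components have genus at most one. For $g\geq 2$, it detects a class if and only if there is a cusp form of level one and weight between $g$ and $g+n/2$. For $n=0$, only van Zelm's type of stratum detects anything, and every class restricts there to a Hecke operator. In genus $13$, nothing is detected even when components of genus two are allowed.
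\end{abstract}

\section{Introduction}
A basic problem about the moduli space of curves is to decide when its Chow ring is generated by tautological classes. We work over $\cc$, with rational coefficients. The following is known for $\M_g$ (see \cite{survey} for a survey):
\begin{itemize}
\item the Chow ring is tautological for $g\leq 9$, the last cases being due to Canning and Larson \cite{789};
\item the bielliptic class is non-tautological for $g=12$, by van Zelm \cite{VZ};
\item there are non-tautological classes for all $g\geq 16$, by Arena, Canning, Clader, Haburcak, Li, Mok and Tamborini \cite{ACC}.
\end{itemize}
Canning and Larson also proved that the bielliptic class vanishes in genus $11$ \cite{CL11}, and Faro and Tamborini extended \cite{ACC} to most spaces $\M_{g,n}$ \cite{FT}.

These constructions of non-tautological classes rest on an idea of Graber and Pandharipande \cite{GP}. One pulls a class back to a boundary stratum $\prod_v\Mb_{g(v),n(v)}$ and finds a K\"unneth component that survives modulo $\psi$ classes and classes from the boundary. Cusp forms for $\mathrm{SL}_2(\mathbb{Z})$ provide many such components on strata with genus one factors. One might therefore expect that other strata, or other cycles, would settle further cases. We show that they do not.

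\begin{definition}
Let $T^*_{g,n}$ be the quotient of $H^*(\Mb_{g,n})$ by the ideal generated by $\psi_1,\dots,\psi_n$ and all classes pushed forward from boundary divisors. For a stable graph $\Gamma$, pullback along the gluing map induces a \emph{specialization map}
\[\spc_\Gamma\colon T^*_{g,n}\longrightarrow T^*_\Gamma:=\bigotimes_{v\in\Gamma}T^*_{g(v),n(v)}.\]
We say that $\Gamma$ \emph{detects} a class $\gamma$ if $\gamma$ has positive degree and $\spc_\Gamma(\gamma)\neq0$.
\end{definition}

If the vertices of $\Gamma$ have genus at most $2$, then a class detected by $\Gamma$ is non-tautological on $\M_{g,n}$ (see Section \ref{def}). Write $\Theta_g$ for the graph with two vertices of genus $1$ joined by $g-1$ edges. Write $\s_w=T^{w-1}_{1,w-1}$ for the Hodge structure and Galois representation attached to the cusp forms of level one and weight $w$.

\begin{thm}\label{main}
Let $g\geq2$. There is a class in $H^k(\Mb_{g,n})$ detected by a graph with all vertices of genus at most $1$ if and only if $k=2w-2$, where
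\[g\leq w\leq g+\frac n2\qquad\text{and}\qquad \s_w\neq0.\]
If $n=0$, then the graph must be $\Theta_g$, and the specialization lies in the Hecke algebra inside $\s_g\otimes\s_g\cong\End(\s_g)$.
\end{thm}

The class in Theorem \ref{main} need not be algebraic, or even a Hodge class. The theorem shows that the bound $2g+n\geq24$ in van Zelm's examples holds for every cycle and every such stratum. When $2g+n\geq24$, the test fails exactly for
\[g=13,\ n\leq5;\qquad g=14,\ n\leq3;\qquad g\geq15\text{ odd},\ n\leq1.\]
The ``if'' direction is due to \cite{GP,VZ,ACC,FT}, and Lian found that loci of covers of elliptic curves specialize to Hecke operators \cite{Lian}. The new content is that nothing else occurs.

In odd genus $g\geq17$, the authors of \cite{ACC} use two components of genus $2$. Our second result rules out all such arguments in genus $13$.

\begin{thm}\label{thirteen}
No class in $H^*(\Mb_{13})$ is detected by a graph with all vertices of genus at most $2$.
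\end{thm}

These results fall short of deciding whether the Chow ring of $\M_{13}$ is tautological, which was our goal. They show that a non-tautological class there would have to be found by a different test.

\subsection{Overview of the proof}
After further degeneration, we may assume that $\Gamma$ has only trivalent rational vertices and genus one vertices carrying cusp forms. We then apply two local rules, each coming from a subgraph of genus $2$.

First, every cycle of $\Gamma$ passes through at least two genus one vertices. This follows from a symmetry that appears when a marked point runs into a node. Second, if two genus one vertices are joined through rational vertices, then the Galois group acts on the corresponding pair of tensor factors by a scalar. This follows from Petersen's work on local systems on $\A_2$ \cite{Petersen}.

The main point is that the second rule cannot hold for two pairs with a vertex in common. Indeed, the commutator of the two actions moves only the common factor, and there the Galois action is irreducible and non-abelian. So there are exactly two genus one vertices, and the rest is a count.

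\subsection{Outline of the paper}
Section \ref{low} describes the specialization maps in genus at most $2$. Section \ref{rules} proves the two local rules, together with an analogue of the first one for a vertex of genus $2$. The theorems are proved in Sections \ref{pf1} and \ref{pf2}.

\section{Specialization in low genus}\label{low}

\subsection{The specialization maps}\label{def}
For a smooth Deligne--Mumford stack $X$, let $PH^k(X)=W_kH^k(X)$ be the pure part of its cohomology. We use the same notation with coefficients in a pure local system. Since $PH^*(\M_{g,n})$ is the quotient of $H^*(\Mb_{g,n})$ by the classes pushed forward from the boundary, we have
\[T^*_{g,n}=PH^*(\M_{g,n})/(\psi_1,\dots,\psi_n).\]
By the excess intersection formula \cite[Appendix A]{GP}, a class pushed forward from the boundary pulls back to $\prod_v\M_{g(v),n(v)}$ as a sum of multiples of $\psi$ classes. Hence $\spc_\Gamma$ is well defined. It is a morphism of Hodge structures, and with $\qq_\ell$ coefficients it commutes with $G:=\Gal(\overline\qq/\qq)$. We will use two formal properties.
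\begin{enumerate}
\item The image of $\spc_\Gamma$ is fixed by the automorphisms of $\Gamma$.
\item If $\Gamma'$ is obtained from $\Gamma$ by inserting a graph $\Lambda_v$ at each vertex $v$, then
\[\spc_{\Gamma'}=\Big(\bigotimes_v\spc_{\Lambda_v}\Big)\circ\spc_\Gamma.\]
\end{enumerate}
Specializing to the divisor on which markings $i$ and $j$ lie alone on a rational tail gives a map $T^*_{g,n}\to T^*_{g,n-1}$. We call it the \emph{collision} of $i$ and $j$.

In genus at most $2$, the tautological ring of $\M_{g,n}$ is generated by the $\psi$ classes. Thus graphs with vertices of genus at most $2$ detect no tautological class.

\subsection{Genus zero and one}
We have $T^*_{0,m}=\qq$. The $\psi$ classes vanish on $\M_{1,m}$, so $T^*_{1,m}=PH^*(\M_{1,m})$. This group is given by the Eichler--Shimura isomorphism; see \cite[Section 2]{CLP11}. Let $U_m\subset\cc^m$ be the span of the differences $e_i-e_j$. For $k>0$, the Hodge structure $T^k_{1,m}$ has only the types $(k,0)$ and $(0,k)$, and its $(k,0)$ part is
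\begin{equation}\label{forms}
\{\text{cusp forms of weight }k+1\}\otimes{\textstyle\bigwedge}^{k-1}U_m.
\end{equation}
Here $f\otimes\omega$ stands for the holomorphic form $f(\tau)\,d\tau\wedge\omega$, where $e_i=dz_i$ and $z_i$ is the position of the $i$th point. These forms extend to $\Mb_{1,m}$. Therefore the collision of $i$ and $j$ is the substitution $e_i=e_j$.

In particular, $T^k_{1,m}=0$ for $k>m$ and for $0<k<11$.

\begin{lem}\label{collide}
If $0<k<m$, then the collision maps on $T^k_{1,m}$ are jointly injective.
\end{lem}
\begin{proof}
It suffices to check this on \eqref{forms}. An element of $\bigwedge^{k-1}U_m$ killed by the collision of $1$ and $j$ is divisible by $e_1-e_j$. If this holds for all $j\geq2$, then it is divisible by the product of these $m-1$ independent vectors. As $k-1<m-1$, it is zero.
\end{proof}

We also need the following standard facts. The representation $\s_w\otimes\overline\qq_\ell$ is the direct sum of the two-dimensional representations $\rho_f$ attached to the normalized eigenforms of weight $w$ \cite{Deligne}. These are irreducible \cite{Ribet} and pairwise non-isomorphic. Their determinants are powers of the cyclotomic character, and their Hodge--Tate weights differ by $w-1$ \cite{Faltings}.

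\subsection{Genus two}
Let $\pi\colon\C\to\M_2$ be the universal curve and let $\V=R^1\pi_*\qq$. Write $\V_{a,b}$ for the irreducible symplectic local system of highest weight $a\geq b\geq0$. For a finite set $A$, let $\V^{\langle A\rangle}$ be the quotient of $\V^{\otimes A}$ by all tensors obtained by inserting the symplectic form in two of the slots. It is a sum of local systems $\V_{a,b}$ with $a+b=|A|$.

The next lemma is a form of the decomposition used in \cite{PTY,CLPext}. We include a proof because we need its compatibility with collisions.

\begin{lem}\label{two}
There is a decomposition
\[T^k_{2,m}=\bigoplus_{A\subset\{1,\dots,m\}}PH^{k-|A|}(\M_2,\V^{\langle A\rangle}).\]
Permutations of $A$ act on $\V^{\otimes A}$ by permuting the factors, twisted by the sign. The collision of $i$ and $j$ kills the summands with $\{i,j\}\subset A$. On every other summand, it is the identity, up to relabeling.
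\end{lem}
\begin{proof}
The hyperelliptic involution acts on each factor of the fiber power $\C^m$. Let $H_A\subset H^*(\C^m)$ be the subspace that is anti-invariant in the factors $i\in A$ and invariant in the others. The quotient of $\C$ by the involution is a family of rational curves, and $\psi$ has nonzero degree on the fibers. Hence
\[H_A=\bigoplus_{B\cap A=\varnothing}\ \prod_{i\in B}\psi_i\cdot H^{*-|A|}(\M_2,\V^{\otimes A}).\]
We have $\psi_i^2=0$. Moreover, $\psi_iH_A=0$ for $i\in A$, because $3\psi$ is the class of the Weierstrass divisor, on which the involution is trivial. It follows that
\[H^*(\C^m)/(\psi_1,\dots,\psi_m)=\bigoplus_AH^{*-|A|}(\M_2,\V^{\otimes A}).\]
It also follows that
\begin{equation}\label{divisible}
\text{a class invariant in factor $i$ and killed by $\psi_i$ is divisible by $\psi_i$.}
\end{equation}

To obtain $T^*_{2,m}$, we take pure parts and divide by the classes $[\Delta_{ij}]\cdot x$, where $\Delta_{ij}$ is a diagonal and $x$ does not involve factor $j$. Modulo $\psi$ classes, $[\Delta_{ij}]$ is the symplectic form in $H_{\{i,j\}}$. If $x$ does not involve factor $i$ either, then the product is an insertion of the symplectic form. If $x$ is anti-invariant in factor $i$, then the product vanishes modulo $\psi$ classes by \eqref{divisible}. This gives the decomposition. The sign appears because $\V$ sits in odd degree.

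The collision of $i$ and $j$ is induced by restriction to $\Delta_{ij}$. If $i,j\in A$, then the restriction of a class in $H_A$ vanishes modulo $\psi$ classes, again by \eqref{divisible}. The other summands are pulled back along a projection of which $\Delta_{ij}$ is a section.
\end{proof}

Recall that $H^j(\M_2)=0$ for $j>0$, and that $H^*(\M_2,\V_{a,b})=0$ when $a+b$ is odd. Since $\M_2$ is open in $\A_2$, the group $PH^j(\M_2,\V_{a,b})$ is a quotient of $PH^j(\A_2,\V_{a,b})$. We use two consequences of Petersen's computation of the cohomology of $\A_2$.

\begin{thm}[Petersen \cite{Petersen}]\label{pet}
\leavevmode
\begin{enumerate}
\item For even $j$, every composition factor of the $G$-module $PH^j(\A_2,\V_{a,b})\otimes\qq_\ell$ is a power of the cyclotomic character.
\item The group $PH^j(\A_2,\V_{11,11})$ vanishes for $j\neq3$. For $j=3$, it has only the Hodge types $(25,0)$ and $(0,25)$.
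\end{enumerate}
\end{thm}

In part (2), the only contribution comes from the Siegel cusp forms of weight $14$. These form a line \cite{Igusa}, spanned by the Saito--Kurokawa lift of the cusp form of weight $26$.

\section{Constraints from small subgraphs}\label{rules}

\subsection{A loop at a vertex of genus one}
For $k=11$, the next lemma follows from the vanishing of $H^{11}(\Mb_{2,n})$, proved by Canning, Larson and Payne \cite{CLP11}.

\begin{lem}\label{loop}
For $k>0$, the specialization $T^k_{2,n}\to T^k_{1,n+2}$ to the graph with one loop is zero.
\end{lem}
\begin{proof}
It suffices to treat the $(k,0)$ part, and we may assume $k\geq11$. Expand an element of the image in a basis of cusp forms, and let $\omega\in\bigwedge^{k-1}\cc^{n+2}$ be one of the coefficients. Let $p,q$ be the ends of the loop, and put $u=e_p+e_q$. Since $\omega$ is fixed by exchanging $p$ and $q$, it lies in the exterior algebra on $e_1,\dots,e_n,u$.

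Fix a marking $a$ and write $\omega=\omega_0+e_a\wedge\omega_1$, where $\omega_0$ and $\omega_1$ do not involve $e_a$. Colliding $a$ with $p$ gives
\[\omega_0+e_p\wedge\omega_1=\big(\omega_0+\tfrac12u\wedge\omega_1\big)+\tfrac12(e_p-e_q)\wedge\omega_1.\]
In the resulting graph, the marking $a$ lies on a trivalent vertex, which is joined by two edges to the vertex of genus $1$. Exchanging these two edges is an automorphism. So the displayed class is again fixed by exchanging $p$ and $q$, which forces $\omega_1=0$. This holds for every $a$. Thus $\omega$ lies in the exterior algebra on $u$, and it vanishes because $k-1\geq2$.
\end{proof}

\subsection{A path between two vertices of genus one}

\begin{lem}\label{path}
Let $\Lambda$ be a stable tree of genus $2$ with $n$ legs. Suppose it has two vertices of genus $1$, of valences $k$ and $k'$, and that its other vertices are rational. Let $I$ be the image of
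\[\spc_\Lambda\colon T^{k+k'}_{2,n}\to\s_{k+1}\otimes\s_{k'+1}.\]
Then $G$ acts on $I\otimes\qq_\ell$ by a power of the cyclotomic character. If $I\neq0$, then $k=k'$ and $I$ lies in the Hecke algebra.
\end{lem}
\begin{proof}
We may assume that $k$ and $k'$ are odd, as otherwise the target is zero. Then $k+k'$ is even. Only sets $A$ of even size contribute in Lemma \ref{two}, so only even cohomology of $\M_2$ occurs. By Theorem \ref{pet}(1), all composition factors of $I\otimes\qq_\ell$ are powers of the cyclotomic character. By purity, they are all the same power. A tensor product of semisimple representations in characteristic zero is semisimple, so the first claim follows.

If $\rho_f\otimes\rho_{f'}$ contains a power of the cyclotomic character, then $\rho_{f'}$ is a Tate twist of $\rho_f$. Comparing Hodge--Tate weights gives $k=k'$. Thus $I$ consists of $G$-equivariant endomorphisms of $\s_{k+1}$. These act by a scalar on each $\rho_f$, so they lie in the Hecke algebra.
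\end{proof}

\subsection{Loops at a vertex of genus two}

\begin{lem}\label{rose}
Let $r\geq5$, and let $\Gamma$ be the graph with one vertex of genus $2$, with $r$ loops and no legs. In positive degrees, the image of $\spc_\Gamma$ is contained in a sum of copies of $PH^*(\M_2,\V_{r,r})$.
\end{lem}
\begin{proof}
Let $\eta=\sum_A\eta_A$ be a class of positive degree in the image, decomposed as in Lemma \ref{two}. We have $\eta_\varnothing=0$. Choose a loop with ends $p,q$, and choose another half-edge $a$. Let $\theta$ be the result of colliding $a$ with $p$, and call the new point $p$ again. As in Lemma \ref{loop}, both $\eta$ and $\theta$ are fixed by exchanging $p$ and $q$.

For a set $B$ of half-edges disjoint from $\{a,p,q\}$, Lemma \ref{two} gives
\begin{align*}
\theta_{B\cup\{p\}}&=\eta_{B\cup\{p\}}+\eta_{B\cup\{a\}},\\
\theta_{B\cup\{q\}}&=\eta_{B\cup\{q\}},\\
\theta_{B\cup\{p,q\}}&=\eta_{B\cup\{p,q\}}+\eta_{B\cup\{a,q\}},
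\end{align*}
where $a$ is relabeled as $p$ on the right. The first two lines show that $\eta_{B\cup\{a\}}=0$. Hence, if $\eta_A\neq0$, then $A$ meets every loop, and so $|A|\geq r$.

The third line shows that $\eta_{B\cup\{a,q\}}$ is fixed by the transposition $(a\,q)$. Suppose that $\eta_A\neq0$ and that $A$ contains $q$ but not $p$. Then $\eta_A$ is fixed by $(a\,q)$ for every other $a\in A$, and hence by all permutations of $A$. Because of the sign twist, $\eta_A$ comes from the cohomology of $\bigwedge^{|A|}\V$. But this local system is zero, since $\V$ has rank $4$ and $|A|\geq5$.

Therefore $A$ consists of all $2r$ half-edges. Since $\eta$ is fixed by flipping each loop, its coefficients lie in the image of $(\bigwedge^2\V)^{\otimes r}$ in $\V^{\langle A\rangle}$. Each constituent $\V_{a,b}$ of this image has $a+b=2r$ and $a\leq r$. Hence $a=b=r$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

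\subsection{Necessity}
Suppose that $\Gamma$ has all vertices of genus at most $1$ and detects $\gamma\in H^k(\Mb_{g,n})$. Choose a nonzero K\"unneth component of $\spc_\Gamma(\gamma)$, and let $k_v$ be its degree at $v$.

At each vertex with $k_v=0$, insert a trivalent graph of rational vertices. This specialization is an isomorphism in degree $0$. At each vertex with $k_v>0$, apply Lemma \ref{collide} repeatedly to reduce the valence to $k_v$, keeping the component nonzero. We obtain a degeneration $\Gamma'$ of $\Gamma$ with the following properties. Its rational vertices are trivalent. It has $t\geq1$ other vertices $v_1,\dots,v_t$, of genus $1$ and valences $k_1,\dots,k_t$ with $\sum k_i=k$. Finally,
\[0\neq\xi:=\spc_{\Gamma'}(\gamma)\in\s_{k_1+1}\otimes\cdots\otimes\s_{k_t+1}.\]

\emph{Every cycle of $\Gamma'$ contains at least two of the $v_i$.} Suppose some cycle contains at most one. If it contains none, add to it a shortest path to the set $\{v_1,\dots,v_t\}$. In either case, we get a connected subgraph $\Lambda$ with one cycle and exactly one vertex of genus $1$. We regard the remaining half-edges at its vertices as legs. Then $\Lambda$ has genus $2$, and contracting all but one edge of its cycle, along with its other edges, gives the graph of Lemma \ref{loop}. So $\spc_\Lambda$ vanishes in positive degrees. By property (2) of Section \ref{def}, we get $\xi=0$, a contradiction. Since $g\geq2$, it also follows that $t\geq2$.

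\emph{We have $t=2$.} Call $v_i$ and $v_j$ neighbors if they are joined by a path whose interior vertices are rational. Suppose $t\geq3$. Since $\Gamma'$ is connected, after renumbering, $v_1$ is a neighbor of both $v_2$ and $v_3$. For $\sigma\in G$, let $\sigma_{ij}$ be the operator that acts by $\sigma$ on the $i$th and $j$th tensor factors, and trivially on the others.

Apply Lemma \ref{path} and property (2) to each of the two paths separately. For all $\sigma,\tau\in G$, we find that $\sigma_{12}$ and $\tau_{13}$ multiply $\xi$ by scalars. Their commutator therefore fixes $\xi$. This commutator acts by $\sigma\tau\sigma^{-1}\tau^{-1}$ on the first factor and trivially on the others. So the commutator subgroup of $G$ has a nonzero fixed vector in some $\rho_f$. Its fixed space is stable under $G$, hence is all of $\rho_f$. Then $\rho_f$ has abelian image, which contradicts its irreducibility.

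\emph{Counting edges and markings.} The vertices $v_1$ and $v_2$ are neighbors, so Lemma \ref{path} gives $k_1=k_2$. Put $w=k_1+1$. Then $k=2w-2$ and $\s_w\neq0$.

By the statement on cycles, there are no loops, and the rational vertices form trees, each joined to each $v_i$ by at most one edge. Let $b$ be the number of edges and trees that join $v_1$ to $v_2$. Then $g=2+(b-1)$, so $b=g-1$. Since $b\leq k_1$, we get $g\leq w$. Each of the other $2(w-g)$ half-edges at $v_1$ and $v_2$ is a leg, or leads to its own tree, which carries a marking by stability. Hence $2(w-g)\leq n$.

Now let $n=0$. A tree of trivalent vertices has at least three outgoing half-edges, but here it could have at most two. So there are no rational vertices, and $\Gamma'=\Theta_g$. Contracting any edge of $\Theta_g$ creates a vertex of genus at least $2$, so $\Gamma=\Theta_g$ as well. By Lemma \ref{path}, $\xi$ lies in the Hecke algebra.

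\subsection{Sufficiency}
For completeness, we recall the argument of \cite{GP,VZ,ACC,FT}. Let $w$ be as in the theorem, and put $m=w-g$. Let $Z\subset\Mb_{g,2m}$ be the closure of the locus of bielliptic curves with $m$ pairs of conjugate points. It has codimension $w-1$. Consider the gluing map
\[\Mb_{1,w-1}\times\Mb_{1,w-1}\to\Mb_{g,2m}\]
that identifies the first $g-1$ points of the two curves in order, and makes the remaining points into pairs.

A glued curve with smooth components that lies in $Z$ has an involution whose quotient has arithmetic genus $1$. This involution exchanges the two components. For $m>0$, this holds because it exchanges the marked pairs. For $m=0$, the quotient would otherwise have two components meeting in at least six nodes. The involution also fixes every node, since an exchanged pair of nodes would raise the genus of the quotient. Conversely, two copies of the same pointed curve glue to a limit of bielliptic curves, by the theory of admissible covers.

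So the preimage of $Z$ in $\M_{1,w-1}\times\M_{1,w-1}$ is the diagonal, which has the expected codimension. Hence $[Z]$ specializes to a positive multiple of the class of the diagonal. This is nonzero in $\s_w\otimes\s_w$, because the diagonal has a nonzero K\"unneth component of type $(w-1,0)\otimes(0,w-1)$.

If $n>2m$, pull $[Z]$ back to $\Mb_{g,n}$, and place the extra markings on a rational vertex inserted into an edge. The specialization is unchanged. \qed

\section{Proof of Theorem \ref{thirteen}}\label{pf2}
For $m\leq10$, the pure cohomology of $\M_{2,m}$ is tautological \cite[Section 4]{CLPext}, so $T^k_{2,m}=0$ for $k>0$. The same holds for $m=11$ by Lemma \ref{two}, since a set $A$ of odd size contributes nothing.

Suppose that a graph $\Gamma$ with vertices of genus at most $2$ detects $\gamma\in H^*(\Mb_{13})$. Choose a nonzero K\"unneth component of $\spc_\Gamma(\gamma)$, with degrees $k_v$. As before, we may replace each vertex with $k_v=0$ by a graph of rational vertices. Since $\s_{13}=0$, Theorem \ref{main} shows that a vertex of genus $2$ remains. We have
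\[\sum_v\big(2g(v)-2+n(v)\big)=24.\]
A remaining vertex of genus $2$ has valence at least $12$, so it contributes at least $14$ to this sum. A remaining vertex of genus $1$ contributes at least $11$. Hence there is exactly one vertex of genus $2$, and all the others are rational.

Contracting a spanning tree gives the graph with one vertex of genus $2$ and $11$ loops. By property (2) of Section \ref{def}, this graph also detects $\gamma$. By Lemma \ref{rose} and Theorem \ref{pet}(2), the cohomology of $\Mb_{13}$ then has a nonzero quotient Hodge structure of types $(25,0)$ and $(0,25)$. But $\Mb_{13}$ is unirational \cite{CR}, so $H^{25,0}(\Mb_{13})=0$. This is a contradiction. \qed

\end{document}
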